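# Exact Scaling Laws at the Onset of Quantum Turbulence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum turbulence (QT) is a tangle of quantized vortices, and a basic question is how it first appears as the forcing is raised. Simulations of the dissipative Gross–Pitaevskii equation with a random potential have placed this onset in the directed percolation (DP) class. Here we treat the same equation and the same potential analytically. We prove that a box of size $L$ has an exactly absorbing regime, whose threshold amplitude vanishes as $L^{-1/2}$. A weak potential of amplitude $V$ can create vortices only beyond a length of order $V^{-2}$ and a time of order $V^{-4}$. At these scales it does so with probability $\exp(-V^{-10+o(1)})$. For amplitudes above the chemical potential, including the reported critical point, we prove that the time-averaged vortex density stays bounded away from zero, uniformly in time and size, as long as the fluid is present. DP scaling in this model is therefore at most a crossover.

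---

The onset of turbulence is increasingly viewed as a transition out of an absorbing state, that is, a laminar state from which no fluctuation can escape. Such transitions generically belong to the DP class [1], and DP exponents have been measured in classical shear flows [2,3]. Quantum fluids are an attractive setting for this idea, because a vortex is a sharply defined object and is hard to create.

Takahashi, Kobayashi and Takeuchi [4] (see also [5]) simulated a randomly driven condensate, mostly in a box of size $L=64$. They located a transition at amplitude $V_{\rm c}=10.5(5)$. The vortex density followed $\rho\sim t^{-\alpha}$ at $V_{\rm c}$ and $\rho_{\rm ss}\sim(V-V_{\rm c})^\beta$ above it, with exponents matching DP. They also found a small nucleation rate, fitted by the Arrhenius form $e^{-c/V^2}$, and so regarded the vortex-free state as approximately absorbing. A one-dimensional phase model with a state in which vortices cannot nucleate has recently been studied [6]. For the driven condensate, simulations cannot decide whether an exactly absorbing regime exists, or what survives as $L,t\to\infty$.

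In this Letter we address both questions with proofs. The model of Ref. [4], with unit chemical potential and coupling, is

$$(\gamma-i)\,\partial_t\psi=\Delta\psi+(1-U-|\psi|^2)\psi \tag{1}$$

in a periodic cube of side $L$. The potential $U(\mathbf r,t)$ interpolates independent numbers, uniform in $[-V,V]$, placed at nodes with spacing $\ell$ in space and $\tau$ in time. The interpolation uses cubic splines in space, and cubics with zero slope at the nodes in time. We allow any $\gamma,\ell,\tau>0$ and take $L$ to be a multiple of $2\ell$. Ref. [4] has $\gamma=1$, $\ell=8$, $\tau=0.1$.

We say that a *vortex* is present if $\psi$ is nonzero on some contractible planar loop and its phase winds around that loop. Let $P(V,L,t)$ be the probability that a vortex has appeared by time $t$, starting from $\psi=1$.

**Theorem 1.** *There are constants $c,C,V_0>0$, depending only on $\gamma,\ell,\tau$, such that the following holds for $V\le V_0$.*

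*(a) If $L\le cV^{-2}$ or $t\le cV^{-4}$, then $|\psi|\ge1/2$ up to time $t$ in every realization. Hence $P=0$.*

*(b) If $L\ge CV^{-2}$ and $t\ge CV^{-4}$, then*

$$P\ge\exp\!\big[-C\min(L,V^{-5})^3\,V^{-4}\ln(1/V)\big]>0 .$$

*(c) For each $K$ there is $c_K>0$ such that $P(V,L,KV^{-4})\le L^3\exp(-c_KV^{-10})$ for all $L$, once $V$ is small enough depending on $K$.*

Raising $V$ enlarges the set of possible potentials. Each box therefore has a sharp threshold $V_{\rm a}(L)$, below which vortices never appear and above which they appear with positive probability. For large $L$, parts (a) and (b) give

$$cL^{-1/2}\le V_{\rm a}(L)\le CL^{-1/2}. \tag{2}$$

The absorbing regime is thus exact, but it disappears in the thermodynamic limit. In the window $C\le LV^2\le K$, $C\le tV^4\le K$, parts (b) and (c) give

$$c_KV^{-10}\le-\ln P\le C_KV^{-10}\ln(1/V). \tag{3}$$

In particular, the Arrhenius law does not persist to weak driving. All three exponents are independent of $\gamma$, $\ell$ and $\tau$.

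The mechanism is a pumping of the phase. Where $\psi=e^{a+i\theta}\ne0$, the imaginary part of Eq. (1) reads $\gamma\theta_t-a_t=\Delta\theta+2\nabla a\cdot\nabla\theta$. If $\theta$ is single-valued, one integration by parts gives, for any potential,

$$\frac{d}{dt}\int|\psi|^2e^{-2\gamma\theta}=-4\gamma\int|\psi|^2e^{-2\gamma\theta}|\nabla\theta|^2 . \tag{4}$$

Stirring therefore advances the phase in a definite direction, at a rate of order $V^2$. A region of size $R$ that is stirred differently from its surroundings builds up a phase gradient of order $V^2R$ in a time $R^2$. This gradient reaches the critical (Eckhaus) value $1/\sqrt3$ when $R\sim V^{-2}$. Such a fluctuation involves $R^3\times R^2\sim V^{-10}$ random numbers. The Methods turn this picture into a proof.

We next consider the amplitudes used in the simulations. Let $\rho(t)$ be the expected length of the zero set of $\psi$ per unit volume. Let $\bar n(t)$ be the expected spatial mean of $|\psi|^2$.

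**Theorem 2.** *Fix $1<V_1\le V_2$ and $M_0,n_0>0$. There are $t_0,\rho_0,L_0>0$ with the following property. For all $V\in[V_1,V_2]$, all $L\ge L_0$, all initial states with $|\psi|\le M_0$, and every node time $t>0$,*

$$\bar n(t)\ge n_0\quad\Longrightarrow\quad\frac1{t_0}\int_t^{t+t_0}\rho(t')\,dt'\ge\rho_0 . \tag{5}$$

This covers both the steady-state and the quench protocols of Ref. [4], and the bound is uniform across $V=10.5$. Unless the fluid density itself tends to zero, neither $\rho\sim t^{-\alpha}$ nor $\rho_{\rm ss}\sim(V-V_{\rm c})^\beta$ can hold asymptotically at any $V_{\rm c}>1$.

Several ingredients have precedents. Threshold exponents are familiar from shear flows [7], and frequency differences are known to destroy phase locking in large oscillator lattices [8]. Phase slips and their relation to the Eckhaus instability were studied rigorously in Ref. [9], and we use the classification of steady flows in Ref. [10]. We also adapt modulation expansions [11], feedback along slowly varying states [12], the passage from linear to nonlinear instability [13], and analyticity in a random force [14]. Recent work controls Schrödinger and Ginzburg–Landau equations by large potentials acting for short times [15,16]. Here the potential is bounded and its node spacing is fixed, and we determine the size and time that nucleation requires.

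In summary, the only exactly absorbing threshold of the uniform condensate is the size-dependent one in Eq. (2), and the onset at weak driving has the exponents $2$, $4$ and $10$. The theorems concern the continuum equation, and we have not evaluated their constants. They leave room for DP scaling over an intermediate range, as observed in Ref. [4]. Removing the logarithm in Eq. (3), and extending Theorem 2 to $V\le1$, remain open.

Equation (2) may be testable without waiting for rare events. Our proof uses a standing-wave modulation with a slowly varying envelope, which is the kind of potential that can be shaped optically.

## Methods

**Preliminaries.**

Put $\Lambda=(\gamma-i)^{-1}$, so that $\operatorname{Re}\Lambda>0$. The potential is

$$U=\sum_{\mathbf j,m}U_{\mathbf jm}\,B(\mathbf r-\mathbf j\ell)\,b(t-m\tau).$$

Here $B$ is the cardinal cubic spline, which decays exponentially and reproduces affine functions. The function $b(t)$ equals $1-3(t/\tau)^2+2|t/\tau|^3$ for $|t|\le\tau$ and vanishes elsewhere. Constants $c,C$ may change from line to line.

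Bounded data and potentials give solutions bounded uniformly in $L$ and $t$. To see this, set $\varpi=e^{-|\mathbf r-\mathbf r_0|}$, $G=-\Delta\psi+|\psi|^2\psi$ and $I=\int\varpi(|\nabla\psi|^2/2+|\psi|^4/4)$. Integration by parts gives

$$\dot I\le-c\!\int\!\varpi|G|^2+C\!\int\!\varpi(|\psi|^2+|\nabla\psi|^2),\qquad I\le\int\!\varpi(|G||\psi|+C|\psi|^2).$$

Young's inequality yields $\dot I\le C-I$. The cubic term is then bounded locally in $L^2$, and heat-kernel smoothing bounds $\psi$ and $\nabla\psi$.

For two bounded solutions, Duhamel's formula and Gronwall's inequality give the locality estimate

$$|\psi-\psi'|(\mathbf r,t)\le Ce^{Ct}\sup_{\mathbf r',\,t'\le t}e^{-c|\mathbf r-\mathbf r'|}\big(|\psi-\psi'|(\mathbf r',0)+|U-U'|(\mathbf r',t')\big). \tag{6}$$

Now linearize Eq. (1) with $U=0$ about the uniform flow $\sqrt n\,e^{ikx}$, where $n=1-k^2$. Modes $e^{i\mathbf p\cdot\mathbf r+\zeta t}$ obey

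$$(\gamma\zeta+p^2+2n)(\gamma\zeta+p^2)+(\zeta+2ikp_x)^2=0, \tag{7}$$

with roots

$$(1+\gamma^2)\zeta=-\gamma(p^2+n)-2ikp_x\pm\sqrt{[2\gamma kp_x+i(p^2+n)]^2+(1+\gamma^2)n^2}.$$

At fixed $|\mathbf p|$, the larger real part is nondecreasing in $|kp_x|$. For $\mathbf p\ne0$ it has the sign of $4k^2p_x^2-p^2(p^2+2n)$.

**Absence of vortices: proof of Theorem 1(a).**

While $\psi\neq0$, Eq. (1) is equivalent to

$$\gamma a_t+\theta_t-\Delta a+2a=Q-U,\qquad\gamma\theta_t-a_t-\Delta\theta=H,$$

where $Q=|\nabla a|^2-|\nabla\theta|^2+1+2a-e^{2a}$ and $H=2\nabla a\cdot\nabla\theta$. For $v=(a,\nabla a,\nabla\theta)$ we write

$$v=K_1\star(Q-U)+K_2\star H,$$

where $\star$ is space-time convolution.

For time lags $s\le1$, both kernels have spatial $L^1$ norm at most $Cs^{-1/2}$. For $s\ge1$, all contributions decay exponentially except that of the slow root $\zeta=-p^2/\gamma+O(p^4)$ of Eq. (7) with $k=0$. By Cramer's rule, the responses of $(a,\theta)$ to the first source have numerators $(\gamma\zeta+p^2,\ \zeta)$. The responses to the second have numerators $(-\zeta,\ \gamma\zeta+p^2+2)$. The slow symbols of $K_1$ and $K_2$ are therefore smooth and vanish to orders $3$ and $1$ at $\mathbf p=0$. Rescaling $\mathbf p$ by $\sqrt s$ gives

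$$\|K_1\|_1+\|\partial_sK_2\|_1\le Cs^{-3/2},\qquad\|\nabla^jK_2\|_1\le C_js^{-(1+j)/2}. \tag{8}$$

On $L$-periodic functions the last bound gains a factor $\min(1,L^2/s)$. Indeed, any such $g$ is a constant plus $\Delta g_1$ with $\sup|g_1|\le CL^2\sup|g|$.

Fix a large constant $M$, take $V\ll M^{-1}$, and set

$$R=(MV)^{-2},\qquad\omega(r)=MVr^{1/4}+(r/R)^{3/4}\quad(1\le r\le R).$$

Let $\|g\|_\omega$ be the least $N$ such that $|g|\le N$ and all increments of $g$ over distances at most $r$ are at most $N\omega(r)$.

Split $v=v_1+v_2$, where $v_1=-K_1\star U$ satisfies $|v_1|\le CV$. Let $H_1$ be $H$ evaluated on $v_1$, and put $Y=K_2\star H_1$. Then

$$v_2=Y+K_1\star Q+K_2\star(H-H_1).$$

Let $N(t)=\sup_{t'\le t}\|v_2(t')\|_\omega$, and work on a time interval where $N\le1/M$. Since $Q$ is quadratic in $v$ and $V\le\omega/M$, we have $\|Q\|_\omega\le C(V+N)/M$.

To estimate $H-H_1$ we use a paraproduct-type identity. For a scalar $a$ and a vector $\mathbf k$, let $a_j,\mathbf k_j$ be their mollifications at scale $2^j$, with $a_{-1}=a$ and $\mathbf k_{-1}=\mathbf k$. Write $\delta a_j=a_{j-1}-a_j$, and likewise $\delta\mathbf k_j$. Then

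$$\nabla a\cdot\mathbf k=\nabla a_J\cdot\mathbf k_J+\sum_{j=0}^J\big[\nabla\!\cdot(\delta a_j\,\mathbf k_j)-\delta a_j\nabla\!\cdot\mathbf k_j+\nabla a_{j-1}\cdot\delta\mathbf k_j\big].$$

For components of $v_2$, each difference is at most $CN\omega(2^j)$ and each gradient is at most $CN\omega(2^j)2^{-j}$. This includes the unmollified $\nabla a$, which is itself a component. For $v_1$ the same bounds hold with $V$ in place of $N\omega$. Summing over $2^j\le r$,

$$\sum\omega(2^j)\le C\omega(r),\qquad\sum\frac{\omega(2^j)}{2^j}\le CMV,\qquad\sum\frac{\omega(2^j)^2}{2^j}\le\frac CR\le\frac{C\omega(r)}r .$$

Apply these bounds to the three products in $H-H_1$. For every $r\in[1,R]$ we obtain

$$H-H_1=\nabla\cdot\mathbf A+A_0,\qquad|\mathbf A|+r|A_0|\le CN\omega(r)/M .$$

Also $|H-H_1|\le CN\omega(1)/M$, which handles lags $s\le1$.

For $1\le s\le R^2$ choose $r=\sqrt s$. By Eq. (8), the contribution of lag $s$ is at most $CN\omega(\sqrt s)/(Ms)$. The bound on its gradient is smaller by a factor $\sqrt s$. The integrated contribution has $\omega$-norm at most $CN/M$, because

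$$\int_1^{r^2}\frac{\omega(\sqrt s)}s\,ds+r\int_{r^2}^{R^2}\frac{\omega(\sqrt s)}{s^{3/2}}\,ds\le C\omega(r).$$

For $s>R^2$ choose $r=R$. With $N_Y=\sup_{t'\le t}\|Y(t')\|_\omega$, the result is

$$N(t)\le N_Y+\frac CM\Big[V+N(t)+\int_{R^2<s<t}\frac{\min(1,L^2/s)}{R\sqrt s}\,N(t-s)\,ds\Big], \tag{9}$$

where $C$ does not depend on $M$.

Suppose $t\le R^2$ or $L\le R$. The integral in Eq. (9) is then at most $2N(t)$. Since $|H_1|\le CV^2$, Eq. (8) bounds $|Y|$ by $CV^2R$ and its increments by $CV^2r[1+\ln(R/r)]$. Hence $N_Y\le C/M^2$.

For large $M$, Eq. (9) gives $N\le C/M^2+V<1/M$. By continuity in time, the assumption $N\le1/M$ never fails. Thus $|a|\le CV+1/M$, which proves (a).

**Rarity of nucleation: proof of Theorem 1(c).**

For $t\le KV^{-4}$, the kernel in Eq. (9) is at most $R^{-2}$. Gronwall's inequality gives $N\le C_K(N_Y+V)$. The increments of $Y$ are at most $C_K(r/R)^{7/8}$, so interpolation gives $N_Y\le C_K(\sup|Y|)^{1/7}$. There is therefore a $\delta_K>0$ such that $\sup|Y|\le\delta_K$ excludes zeros of $\psi$.

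Lags $s\le\delta^2V^{-4}$ contribute at most $C\delta$ to $Y$. Let $Y_>$ be the remaining part, and let $K_>$ be the corresponding periodized kernel. Its slow symbol is bounded by $C|\mathbf p|e^{-cp^2s}$. Parseval's identity gives, uniformly in $L$,

$$\iint|K_>|^2\le C\int_{\delta^2V^{-4}}^\infty s^{-5/2}\,ds\le C\delta^{-3}V^6 .$$

Changing the value at one node $\nu$ changes $v_1$ by at most $CVG_\nu$. Here $G_\nu$ is $|K_1|$ convolved with the modulus of that node's spline, so $\iint G_\nu\le C$ and $\sum_\nu G_\nu\le C$. At a given point, $Y_>$ changes by at most $c_\nu=CV^2\,|K_>|\star G_\nu$. By Cauchy–Schwarz, $\sum_\nu c_\nu^2\le C\delta^{-3}V^{10}$.

The expectation of $H_1$ is $\ell$-periodic in space, so the improved form of Eq. (8) gives $|\mathbb EY_>|\le CV^2$. McDiarmid's inequality [17] bounds the probability of a deviation larger than $\delta$ by $2\exp(-2\delta^2/\sum c_\nu^2)$. For each component of $Y_>$, this is at most $2\exp(-c\delta^5V^{-10})$.

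By Eq. (8), the first derivatives of $Y_>$ are $O(V^2)$. A union bound over a unit space-time grid, with $\delta$ a small multiple of $\delta_K$, proves (c).

**A phase slip beyond the critical velocity.**

This subsection and the next three prove Theorem 1(b).

Put $q=\pi/\ell$. Fix a small $\kappa<\min(1,q^2/4)$, depending only on $\gamma,\ell,\tau$, and define $k_*>0$ by $6k_*^2-2=\kappa/2$. Put $n_*=1-k_*^2$. For $|k|\le k_*$, all modes with $p^2>\kappa/2$ decay.

At $k=k_*$, the largest growth rate $\lambda_{\max}>0$ is attained along $x$. Choose a wave number $p>0$ along $x$ whose unstable root $\zeta$ satisfies

$$\lambda:=\operatorname{Re}\zeta>\tfrac34\lambda_{\max},\qquad 2k_*/p\notin\mathbb Z .$$

The linearized semigroup on bounded functions then has norm at most $Ce^{3\lambda t/2}$.

Consider the linear response to the nodal values $\cos px$, applied at the single node time $\tau$. The spline contains the harmonic $p$ with a nonzero coefficient, and its other harmonics $p+2mq$ are stable. The response is therefore a bounded term plus a growing wave $w_0$. This wave satisfies

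$$w_0(x+c_*s,\,t+s)=e^{\lambda s}w_0(x,t),\qquad c_*=-\operatorname{Im}\zeta/p .$$

It is nonzero because $\gamma\zeta+p^2\neq0$ and $\int b(t)e^{-\zeta t}dt\ne0$. The latter holds because $\zeta\to0$ as $\kappa\to0$.

Since $2\lambda>3\lambda/2$, Duhamel's formula from $t=-\infty$ is a contraction for very negative $t$. It gives a solution of Eq. (1) with $U=0$,

$$\Psi(x,t)=\sqrt{n_*}\,e^{ik_*x}(1+w),\qquad w=w_0+O(e^{2\lambda t})\quad(t\to-\infty),$$

where $w$ has period $2\pi/p$. We continue this solution to all times.

*Claim: $\Psi$ has nonzero winding around a closed curve in the $(x,t)$ plane.*

The mean energy $\mathcal E=\langle|\Psi_x|^2/2-|\Psi|^2/2+|\Psi|^4/4\rangle$ obeys $\dot{\mathcal E}=-\gamma\langle|\Psi_t|^2\rangle$. It starts from $\mathcal E_*=-n_*^2/4$. Along a subsequence, $\Psi$ therefore converges to a stationary solution $\varphi$ with $\mathcal E<\mathcal E_*<0$. In particular $\varphi\not\equiv0$.

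If $\varphi$ had a zero, it would be real up to a constant phase. That would force $e^{2\pi ik_*/p}=\pm1$, which we have excluded.

We now show that the mean phase gradient of $\varphi$ differs from $k_*$. Consider solutions of $\varphi''+\varphi-|\varphi|^2\varphi=0$ with nonconstant periodic modulus and current $J=\operatorname{Im}\bar\varphi\varphi'>0$. Put $E=|\varphi'|^2/2+|\varphi|^2/2-|\varphi|^4/4$. We use three facts from Sec. 2 of Gallay and Haragus [10]:

- Up to symmetries, these solutions are smoothly parametrized by the minimal period $D$ of $|\varphi|$ and the phase increment $\Phi$ over that period.
- The parameter range is $\pi<\Phi<\sqrt{(D^2+2\pi^2)/3}$, and its upper boundary consists of uniform flows.
- The action $\mathcal A=\int_0^D(|\varphi|')^2dx>0$ satisfies $d\mathcal A=D\,dE-\Phi\,dJ$.

Since $D\mathcal E=\mathcal A+J\Phi-ED$, we get $d(D\mathcal E)=J\,d\Phi-E\,dD$. Along the line $\Phi=k_*D$ this becomes

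$$d\mathcal E/dD=-\mathcal A/D^2<0 .$$

The allowed interval of $D$ on this line ends, at its upper end, at the uniform flow $k_*$. Thus every such solution with mean gradient $k_*$ has $\mathcal E>\mathcal E_*$. The uniform flow itself has $\mathcal E=\mathcal E_*$. Neither can be our limit $\varphi$.

Hence there are times $t_-<t_+$ at which $\Psi$ has no zeros and has different phase increments over one period.

On the cylinder $(\mathbb R/\frac{2\pi}p\mathbb Z)\times[t_-,t_+]$, let $\mathcal O$ be the component of $\{\Psi\ne0\}$ containing the top circle. The function $|\Psi|1_{\mathcal O}$ is Lipschitz, and Eq. (1) gives $\frac d{dt}\int|\Psi|^21_{\mathcal O}\le C\int|\Psi|^21_{\mathcal O}$. If $\mathcal O$ missed the bottom circle, this integral would vanish identically, which is impossible.

So a zero-free path joins bottom to top. This path, its translate by one period, and the two horizontal segments form the claimed curve.

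**Pumping the phase.**

Let $\epsilon$ be a small fixed multiple of $V$, and put $X=\epsilon^2x$, $T=\epsilon^4t$. We construct an approximate solution that reaches the gradient $k_*$ at $T=2$. We use the nodal values

$$U^0_{\mathbf jm}=\epsilon(-1)^{j_2+m}f(\epsilon^2j_1\ell,\ \epsilon^4m\tau),\qquad f=f_0+\epsilon f_1+\dots$$

Taylor's formula expands $U^0$ to any order in $\epsilon$. The coefficients are smooth in $(X,T)$ and periodic on the cell $\ell\times2\ell\times2\tau$ in $(x,y,t)$. The leading term is $\epsilon fS(y,t)$, where $S$ interpolates $(-1)^{j_2+m}$ and has zero mean in $y$. The other terms carry at least two more powers of $\epsilon$.

The function $u=\ln\psi$ satisfies $(\gamma-i)u_t=\Delta u+(\nabla u)^2+1-e^{2\operatorname{Re}u}-U$. We try

$$u^0=i\epsilon^{-2}\Theta(X,T)+\tfrac12\ln n+\sum_{j=1}^{14}\big[\epsilon^ju_j+i\epsilon^{j-4}\vartheta_j(T)\big],$$

with $k=\Theta_X$, $n=1-k^2$, cell-periodic $u_j$ depending also on $(X,T)$, and $\vartheta_1=\vartheta_2=0$. Each order requires inverting

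$$\mathcal Cu=(\gamma-i)u_t-\Delta u-2iku_x+2n\operatorname{Re}u$$

on the cell. Nonzero spatial wave vectors on the cell have length at least $q$. By Eq. (7), the kernel of $\mathcal C$ consists of the imaginary constants. Its range consists of the functions whose imaginary part has zero cell mean. We normalize $\operatorname{Im}\langle u_j\rangle=0$.

At order $\epsilon$ we find $u_1=f_0\,(\hat a+i\hat\theta)$, where $\mathcal C(\hat a+i\hat\theta)=-S$. This function is independent of the fast variable $x$ and has zero mean in $y$. At order $\epsilon^2$ the solvability condition is

$$\gamma\Theta_T=n^{-1}(nk)_X+\Gamma(k)f_0^2,\qquad\Gamma=2\langle\hat a_y\hat\theta_y\rangle . \tag{10}$$

Multiply $\gamma\hat\theta_t-\hat a_t=\hat\theta_{yy}$ by $\gamma\hat\theta-\hat a$ and average. This gives $\Gamma=2\gamma\langle\hat\theta_y^2\rangle$, the linearized form of Eq. (4). If $\Gamma$ vanished, then $\hat\theta=0$ and $\hat a_t=0$, so $S$ would be independent of time. Hence $\Gamma>0$.

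We now choose $\Theta=\Omega\int_0^Tg_0^2\,dT'+g_1(T)\,\Theta_1(X)$, with smooth functions as follows:

- $g_0$ vanishes near $T=0$ and equals $1$ for $T\ge1/2$.
- $g_1\in[0,1]$ vanishes for $T\le1$ and equals $1$ for $T\ge3/2$.
- $\Theta_1$ has compact support, obeys $|\Theta_1'|\le k_*$, and equals $k_*X$ near $X=0$.

For a large constant $\Omega$, Eq. (10) defines a smooth $f_0$. It is proportional to $g_0$ for $T\le1$ and bounded away from zero for $T\ge1/2$.

At order $\epsilon^j$ with $j\ge3$, solvability reads

$$\gamma\vartheta_j'=2\Gamma f_0f_{j-2}+Z_j,$$

where $Z_j$ is known from earlier orders. Take a smooth $\chi(T)$ equal to $1$ for $T\le1/2$ and $0$ for $T\ge1$. Set $\gamma\vartheta_j'=\chi Z_j$ and $f_{j-2}=-(1-\chi)Z_j/(2\Gamma f_0)$. This is consistent because, by induction, nothing depends on $X$ for $T\le1$.

Thus $u^0$ vanishes near $T=0$ and solves the equation up to an error $O(\epsilon^{15})$. Outside the support of $\Theta_1$ it is independent of $X$. It therefore fits in every box with $L\ge C\epsilon^{-2}$, with uniform bounds.

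**Following the pumped state.**

Assume first that $L\le\epsilon^{-5}$. The state $u^0$ becomes unstable once $k$ exceeds $1/\sqrt3$. We therefore select the realizations of the noise that happen to stabilize it.

Write $u-u^0=d=\xi+i\eta$, and now let $v=(\xi,\nabla d)$. A bar denotes Fourier projection onto $|p_y|<q/2$, and a tilde denotes the complementary part.

Define $W_{\mathbf jm}$ as $\kappa$ times the average of $\bar\xi$ over the cube of side $\ell$ centered at $\mathbf j\ell$ and over the times $[(m-2)\tau,(m-1)\tau]$. We set $d=0$ at negative times. The number $W_{\mathbf jm}$ depends only on nodes at earlier times. We consider the event that

$$|U_{\mathbf jm}-U^0_{\mathbf jm}-W_{\mathbf jm}|\le\epsilon^{15} \tag{11}$$

at all nodes up to a node time $t_1=2\epsilon^{-4}+O(1)$. Write the interpolated $W$ as $\kappa\bar\xi+W'$.

As long as $\sup|v|\le\epsilon^2$, we have

$$\begin{aligned}\gamma\xi_t+\eta_t&=\Delta\xi-2k\eta_x-2n\xi-\kappa\bar\xi-W'+F_1,\\ \gamma\eta_t-\xi_t&=\Delta\eta+2(k\xi)_x+F_2,\end{aligned} \tag{12}$$

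where

$$F=F_1+iF_2=\epsilon\,(2u_{1,y}d_y-4n\xi\operatorname{Re}u_1)+O(\epsilon^2|v|)+\mathcal R,\qquad|\mathcal R|\le C\epsilon^{15}.$$

Let $\|\cdot\|$ be the space-time $L^2$ norm on this time interval, with weight $e^{-2\sigma t}$ in the integral. The function $u_1$ contains only $y$ wave numbers that are nonzero multiples of $q$. The $O(\epsilon)$ term therefore does not couple the barred part to itself, and

$$\|\tilde F\|\le C\epsilon\|v\|+\|\mathcal R\|,\qquad\|\bar F\|\le C\epsilon\|\tilde v\|+C\epsilon^2\|v\|+\|\mathcal R\| . \tag{13}$$

The quadratic form

$$\mathcal Q=\tfrac12\int\big[|\nabla\bar d|^2+4k\bar\xi\bar\eta_x+(2n+\kappa)\bar\xi^2\big]$$

controls $\int|\bar v|^2$, because $2n+\kappa-4k^2\ge\kappa/2$. Test Eq. (12) with $(\bar\xi_t,\bar\eta_t)$ and use $k_t=O(\epsilon^4)$. This gives

$$c\sigma\|\bar v\|^2+\gamma\|\bar d_t\|^2\le(\|\bar F\|+\|W'\|)\|\bar d_t\|+C\epsilon^4\|\bar v\|^2 . \tag{14}$$

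Next we bound $W'$. The spatial averaging and interpolation reproduce affine functions, and the time averaging reaches back at most $3\tau$. Hence

$$\|W'\|\le C_0\kappa\,(\|\Delta\bar\xi\|+\|\bar\xi_t\|),$$

where $C_0$ denotes constants independent of $\kappa$.

Test the first line of Eq. (12) with $-\Delta\bar\xi$. Up to terms containing $k_x=O(\epsilon^2)$, we have $-\int2k\bar\eta_x\Delta\bar\xi=\int2k\bar\xi_x\Delta\bar\eta$. Eliminating $\Delta\bar\eta$ with the second line yields

$$\|\Delta\bar\xi\|^2+\tfrac\kappa2\|\nabla\bar\xi\|^2\le C_0\big(\|\bar d_t\|+\|\bar F\|+\|W'\|+C\epsilon^2\|\bar v\|\big)\big(\|\Delta\bar\xi\|+\|\nabla\bar\xi\|\big).$$

For small $\kappa$, the last two bounds give

$$\|W'\|\le C_0\sqrt\kappa\,(\|\bar d_t\|+\|\bar F\|)+C\epsilon^2\|\bar v\| .$$

We fix $\kappa$ so that $C_0\sqrt\kappa<\gamma/2$. Then Eq. (14) implies

$$\sqrt\sigma\,\|\bar v\|+\|W'\|\le C(\|\bar F\|+\epsilon^2\|\bar v\|). \tag{15}$$

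On the tilde part, the same quadratic form without the $\kappa$ term is coercive. This is because $\int|\nabla\tilde d|^2\ge\frac{q^2}4\int|\tilde d|^2$ and $q^2/4>\kappa$. Testing with $\tilde d_t$ and then with $\tilde d$ gives

$$\|\tilde v\|\le C(\|\tilde F\|+\|W'\|).$$

Combining this with Eqs. (13) and (15), we obtain

$$\|\tilde v\|\le C(\epsilon\|v\|+\|\mathcal R\|),\qquad\sqrt\sigma\,\|\bar v\|\le C(\epsilon^2\|v\|+\|\mathcal R\|).$$

The constants do not depend on $\sigma$. Take $\sigma$ to be a large constant times $\epsilon^4$, so that the weight stays bounded below. Then

$$\|v\|\le C\epsilon^{-2}\|\mathcal R\|\le C\epsilon^{13}(L^3\epsilon^{-4})^{1/2}\le C\epsilon^{7/2}.$$

To pass to a pointwise bound, note that $|d_t-\Lambda\Delta d|\le C(\sup|v|+\|v\|+\epsilon^{15})$. Apply Duhamel's formula over a lag in $[\delta,2\delta]$, and average over the lag. This gives

$$\sup|v|\le C_\delta\|v\|+C\sqrt\delta\,(\sup|v|+\|v\|+\epsilon^{15}).$$

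A small fixed $\delta$ yields $\sup|v|\le C\epsilon^{7/2}<\epsilon^2$. By continuity this bound holds up to $t_1$. Also $|W_{\mathbf jm}|\le C\epsilon^{7/2}$.

**Creating a vortex: end of the proof of Theorem 1(b).**

Move the time origin to $t_1$. For $|\mathbf r|\le C/\epsilon$ we now have

$$\psi=e^{i\vartheta}\sqrt{n_*}\,e^{ik_*x}\,[1+\epsilon u_1(y)+O(\epsilon^2)]$$

with a constant $\vartheta$.

At the next node time we prescribe the values $\epsilon e^{\lambda\epsilon z}\cos px$ on the nodes with $|x|\le1/\epsilon$ and $t_--t_+-2\le\epsilon z\le0$. All other nodes, at this time and for a further time $C\ln(1/\epsilon)$, are prescribed to be zero. Each prescription again has tolerance $\epsilon^{15}$.

Fix $z_0$ with $t_--t_+-1\le\epsilon z_0\le-1$, and define $s_0$ by $e^{\lambda s_0}=\epsilon e^{\lambda\epsilon z_0}$. By Eq. (6), changes outside the ball of radius $\ln^2\epsilon$ about $(0,0,z_0)$ are negligible at distances and times of order $\ln(1/\epsilon)$. We may therefore assume that the data and the potential have their form at $z=z_0$ throughout $\mathbb R^3$, up to $O(\epsilon^{7/4})$.

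Write $\psi=e^{i\vartheta}\sqrt{n_*}e^{ik_*x}(1+\phi)$. The terms depending only on $y$ are linearly stable. The linear evolution of $\phi$ is therefore

$$e^{\lambda s_0}w_0+\phi_{\rm b}+O(\epsilon^{7/4}e^{3\lambda t/2}),\qquad|\phi_{\rm b}|\le C\epsilon .$$

Let $D(t)$ be the supremum norm of $\phi-\phi_{\rm b}-w(x+c_*s_0,\,t+s_0)$. As long as $D\le\epsilon e^{\lambda t}$ and $\epsilon e^{\lambda t}$ is bounded, Duhamel's formula gives

$$D(t)\le Ce^{3\lambda t/2}\Big[\epsilon^{7/4}+\int_0^t\epsilon e^{-\lambda s/2}\big(\epsilon+D(s)\big)ds\Big].$$

Gronwall's inequality yields $D\le C\epsilon^{1/4}(\epsilon e^{\lambda t})^{3/2}$, so the assumption on $D$ persists.

At the time when $\epsilon e^{\lambda t}=e^{\lambda(t_++1)}$, we obtain, uniformly in $z_0$,

$$\psi(x,0,z_0)=e^{i\vartheta-ik_*c_*s_0}\,\Psi(x+c_*s_0,\ t_++1+\epsilon z_0)+O(\epsilon^{1/4}).$$

The plane $y=0$ thus contains an affine image of the history of $\Psi$. The prefactor has no winding. The closed curve of the Claim becomes a spatial loop with nonzero winding, so a vortex is present.

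All target values have modulus at most $C\epsilon$, and we choose $\epsilon/V$ so that this is at most $V/2$. Given the past, each requirement has probability at least $\epsilon^{15}/V$. There are at most $CL^3\epsilon^{-4}$ requirements. This proves (b) for $L\le\epsilon^{-5}$.

For larger $L$, take an auxiliary periodic box with side between $\epsilon^{-5}/2$ and $\epsilon^{-5}$. Impose its event on a cube of the true box centered at the origin. By Eq. (6), the two solutions differ near the loop by at most $C\exp(C\epsilon^{-4}-c\epsilon^{-5})$. This completes the proof of Theorem 1.

**Persistence of vortices: proof of Theorem 2.**

We work on $\mathbb R^3$. A *state* is a bounded field $\psi$ at a node time, together with the bounded array of nodal values at that time. Call a state *productive* if some choice of later nodal values in $[-V_1,V_1]$ creates a vortex.

By Eq. (6), productivity is open under local convergence of uniformly bounded states. It is also invariant under constant phase shifts. The construction above shows that $\psi=1$, with zero nodal values, is productive. We prove that every state with $\psi\not\equiv0$ is productive.

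*Step 1: traps.* A *trap* is a static array in $[0,V_1]$, equal to $V_1$ outside a finite set, for which $\mathcal H=-\Delta+U-1$ has a negative eigenvalue. The essential spectrum of $\mathcal H$ starts at $V_1-1>0$.

Convexity of the energy in $|\psi|^2$ gives a unique positive decaying ground state $\phi_U$. Its Hessian has blocks $\mathcal H+3\phi_U^2>0$ and $\mathcal H+\phi_U^2\ge0$. The second block has a simple isolated kernel. The circle $e^{i\vartheta}\phi_U$ is therefore asymptotically stable in the supremum norm, locally uniformly in the trap [18].

Switching between nearby traps and waiting leads from either ground state to the other, up to a phase. Productivity of the ground state is therefore constant along continuous paths of traps.

Take the array to be zero on a large cube. Comparison with small multiples of Dirichlet eigenfunctions of balls bounds $\phi_U$ from below in the bulk. The only bounded solution of $\Delta\phi+\phi-\phi^3=0$ with positive infimum is $1$. So $\phi_U\to1$ locally as the cube grows, and the ground state is productive for a large cube.

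Now raise the values in the cube towards $V_1$, and stop just before the lowest eigenvalue of $\mathcal H$ first reaches zero. That eigenvalue is simple and isolated. We obtain a trap $U_*$ with a productive ground state and exactly one nonpositive eigenvalue, with eigenfunction $\chi_0>0$.

*Step 2: dynamics in $U_*$.* A local $L^2$ estimate with a slowly decaying exponential weight, followed by smoothing, gives $|\psi|\le C(e^{-c|\mathbf r|}+e^{-ct})$. Limit orbits therefore have finite energy and connect stationary states.

A nonzero decaying stationary state solves $(\mathcal H+|\psi|^2)\psi=0$. Zero must be the lowest eigenvalue of this operator, so the state lies on the ground-state circle. Every bounded solution thus converges either to that circle or to $0$.

Let $\mathcal S$ be the set of data converging to $0$. It is closed, being the complement of the open basin of the circle. The origin is hyperbolic, with unstable space $\mathbb C\chi_0$. Nonzero points of its unstable manifold have negative energy and so lie in that basin.

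Near $0$, the set $\mathcal S$ therefore coincides with the local stable manifold [18]. This manifold is real analytic and tangent to $\{\int\chi_0\psi=0\}$. Pulling back by the flow, $\mathcal S$ is the zero set of a real-analytic map near each of its points.

*Step 3: escaping $\mathcal S$.* Suppose that a state with $\psi\not\equiv0$ is not productive. Set the next array to zero, and call the resulting field $\psi_1$.

Backward uniqueness gives $\psi_1\not\equiv0$. Indeed, $g=\psi/(1+|\mathbf r|^2)$ obeys $\|g_t-\Lambda\Delta g\|_2\le C\|g\|_{H^1}$. The quotient $\mu=\|\nabla g\|_2^2/\|g\|_2^2$ then satisfies $\dot\mu\le C(1+\mu)$, while $\frac d{dt}\ln\|g\|_2\ge-C(1+\mu)$.

Reset the time to zero. At times $\tau,\dots,6\tau$ apply the arrays

$$h,\quad0,\quad\mathbf u_1,\quad\mathbf u_2,\quad0,\quad U_*,$$

where $h$ is a constant and $\mathbf u_1,\mathbf u_2$ range over any finite-dimensional space of bounded arrays.

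For small $(h,\mathbf u_1,\mathbf u_2)$ the final field lies in $\mathcal S$, since otherwise the state would be productive. This field is analytic in the parameters, and $\mathcal S$ is closed and locally an analytic zero set. So the final field lies in $\mathcal S$ for *all* real parameters.

Let $h\to+\infty$. The substitution $\psi=\exp[-\Lambda h\int_0^tb(t'-\tau)dt']\,\hat\psi$ removes $h$, except for a coefficient of the cubic term that tends to zero at each $t>0$. Thus $\hat\psi$ tends to the solution $\psi_{\rm lin}$ of the linear equation, while $\psi\to0$ for $t>0$. Tangency of $\mathcal S$ gives $\int\chi_0\psi_{\rm lin}(6\tau)=0$. Equivalently,

$$\int\chi_1\,\psi_{\rm lin}(5\tau)=0, \tag{16}$$

where $\chi_1$ is $\chi_0$ propagated by the transposed equation through the last step. This function is integrable, is nonzero by backward uniqueness, and does not depend on $\mathbf u_1,\mathbf u_2$.

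The left side of Eq. (16) is entire in $\mathbf u_1,\mathbf u_2$, so it vanishes for complex arrays too. Choose them so that, for $t\le5\tau$,

$$\Lambda U=i\,\dot{\mathbf p}(t)\cdot\mathbf r,\qquad\dot{\mathbf p}=\mathbf p_1\,[\,b(t-3\tau)-2b(t-4\tau)\,],\qquad\mathbf p(0)=0,$$

with any $\mathbf p_1\in\mathbb R^3$. To justify the unbounded function $\mathbf r$, first clip its nodal values. The resulting splines have uniformly bounded first and second derivatives. Removing the potential by a phase factor leaves bounded coefficients, so the clipping can be lifted.

Since $\int_0^{5\tau}\mathbf p\,dt=0$ and $\mathbf p(5\tau)=-\tau\mathbf p_1$, the field $\psi_{\rm lin}(5\tau)$ is a nonzero constant times

$$e^{i\tau\mathbf p_1\cdot\mathbf r}\,e^{5\tau\Lambda\Delta}\psi_1 .$$

By Eq. (16), the Fourier transform of $\chi_1\,e^{5\tau\Lambda\Delta}\psi_1$ vanishes. The second factor is analytic in $\mathbf r$, so it must be zero. Hence $\psi_1=0$, a contradiction.

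*Step 4: uniformity.* At positive node times, $|\psi|+|\nabla\psi|\le M_1$, where $M_1$ depends only on $M_0$, $V_2$ and the fixed parameters. Consider all states obeying this bound, with nodal values in $[-V_2,V_2]$, and with $\max|\psi|^2\ge n_0/2$ on a fixed cube of the node lattice.

This set is compact under local convergence, and all its elements are productive. Finitely many choices of later nodal values therefore suffice for the whole set. By Eq. (6), each choice needs to be matched only at finitely many nodes, and only to a fixed tolerance. This has probability bounded below, uniformly in $V\in[V_1,V_2]$ and $L\ge L_0$.

The resulting loop keeps its winding for a fixed time and under small displacements normal to its plane. Each displaced plane contains a zero of $\psi$. The zero set therefore has length bounded below, within a bounded distance of the cube and within a bounded time $t_0$.

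If $\bar n(t)\ge n_0$, the expected fraction of cubes with $\max|\psi|^2\ge n_0/2$ is at least $n_0/(2M_1^2)$. Summing over these cubes counts each piece of the zero set a bounded number of times. This proves Eq. (5).
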